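# A short proof that discrete MDL predicts in total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutter (2009) proved that, for any countable class of probability measures containing the truth, the model selected by minimum description length (MDL) merges with the truth in total variation, almost surely. We prove this in three short steps, for arbitrary measurable alphabets. The proof uses neither the Blackwell–Dubins theorem nor any martingale convergence theorem, and it treats finite and infinite classes together. It needs only the Radon–Nikodym theorem and approximation by functions of finitely many coordinates. It also gives a finite-time bound.

## 1. The theorem

Let $\Omega=\mathcal X_1\times\mathcal X_2\times\cdots$ be a product of measurable spaces, with product $\sigma$-field $\mathcal F$. Let $\mathcal F_n$ be generated by the first $n$ coordinates, and write $x=\omega_{1:n}$ for the data at time $n$.

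For a probability measure $Q$ on $\Omega$, let $Q(x)$ be the probability of $x$, or its density if the alphabets are uncountable. Let $Q(\cdot\mid x)$ be the predictive distribution, and put

$$d(P,Q\mid x)=\sup_{A\in\mathcal F}\,\bigl|P(A\mid x)-Q(A\mid x)\bigr|.$$

As in [5], predictive distributions are taken to exist. Section 4 gives the conventions for uncountable alphabets.

**Theorem 1 (Hutter [5]).** *Let $\mathcal M=\{Q_1,Q_2,\dots\}$ be a finite or countable class of probability measures on $\Omega$ containing $P$. Let $K:\mathcal M\to\mathbb R$ satisfy $\sum_i2^{-K(Q_i)}<\infty$. Let $\mathrm{MDL}^x$ be any model $Q_i$ that minimizes*

$$L_i(x)=-\log_2Q_i(x)+K(Q_i).$$

*Then $d(P,\mathrm{MDL}^x\mid x)\to0$ as $n\to\infty$, with $P$-probability one.*

## 2. Previous work and what is new

Blackwell and Dubins [1] proved that $P\ll Q$ implies $d(P,Q\mid x)\to0$, $P$-almost surely. Hutter's proof of Theorem 1, the simplest earlier proof I know of, builds on their theorem in four stages.

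1. The Lebesgue decomposition and martingale convergence identify the limit of $Q(x)/P(x)$.
2. Two applications of Blackwell–Dubins to a conditioned measure give a dichotomy: almost surely, either $Q(x)/P(x)\to0$ or $Q$ merges with $P$.
3. The dichotomy settles finite classes.
4. A further lemma on likelihood ratios, applied to a mixture of the complex models, reduces countable classes to finite ones.

For finite alphabets, Cohen and Hutter [2, Lemma 3] extended the conclusion to all the top models needed to cover a fixed fraction of the posterior. They use the same dichotomy, together with a lemma that the limiting posterior weights sum to one. Leike, Lattimore, Orseau and Hutter [6] showed that the posterior average of the distance between a model and the Bayes mixture tends to zero in mean.

Poland and Hutter [8] bounded the cumulative squared error of MDL. Li, Mao, Teng and Yang [7] extended such bounds to approximate minimizers. These bounds concern the next symbol, whereas Theorem 1 concerns the entire future.

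**What is new** is the proof in Section 3. It replaces the four stages, and the convergence theorems behind them, by a single error function that controls all models at once. A by-product is the finite-time bound of Theorem 2, which I have not seen elsewhere.

The individual techniques are classical. Approximation followed by a maximal estimate is the usual route to the Lebesgue differentiation theorem. Step 3 below is the first-crossing argument of Ville [9] and Doob [3], written out in full. Hutter [5] already suggests the Bayes mixture as a reference measure, and also discards a tail of small prior weight.

## 3. The proof

### Notation

Number the models so that $P=Q_1$. Adding a constant to $K$ does not change the selection, so assume that the weights $w_i=2^{-K(Q_i)}$ sum to one. Put

$$\xi=\sum_iw_iQ_i,\qquad f_i=w_i\frac{dQ_i}{d\xi}\in[0,1].$$

Write $E$ for expectation under $\xi$, and $E_n$ for expectation under $\xi(\cdot\mid x)$. The posterior weight of $Q_i$ is $p_{i,n}=E_nf_i$. Bayes' formula says that, outside a null set which we discard,

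$$p_{i,n}=\frac{w_iQ_i(x)}{\xi(x)},\qquad p_{i,n}\,Q_i(A\mid x)=E_n[f_i\mathbf 1_A]\quad\text{for all }A\in\mathcal F.\tag{1}$$

A product with a factor $p_{i,n}=0$ is read as zero. For countable alphabets, (1) is immediate from $E_n[f_i\mathbf 1_A]=w_iQ_i(A\cap[x])/\xi(x)$, where $[x]$ is the set of sequences starting with $x$. Section 4 checks it in general.

By (1), MDL maximizes $p_{i,n}$ over $i$. The maximum exists because these numbers sum to one.

We use one standard fact: *bounded functions of finitely many coordinates are dense in $L^1(\xi)$.* It holds because simple functions are dense, and every event can be approximated in measure by events in the algebra $\bigcup_n\mathcal F_n$. Indeed, the events that can be so approximated form a $\sigma$-field (see also [4, §13]).

The idea of the proof is that if every $f_i$ depended only on the first $N$ symbols, then all surviving models would make identical predictions from time $N$ on. This situation holds up to a small $L^1$ error, and we keep track of that error.

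### Proof of Theorem 1

Fix $\varepsilon,\delta>0$.

**Step 1: approximate.** There are $N$ and bounded $\mathcal F_N$-measurable functions $g_i$ such that

$$h=\sum_i|f_i-g_i|\qquad\text{satisfies}\qquad Eh<\delta .$$

Indeed, $\sum_iEf_i=1$, so we can take $g_i=0$ for all but finitely many $i$ and approximate the remaining $f_i$ one by one.

**Step 2: bound the prediction errors.** Let $n\ge N$ and $A\in\mathcal F$, and put $u=\mathbf 1_A-\xi(A\mid x)$. Then $|u|\le1$ and $E_nu=0$. Since $g_i$ is determined by $x$, also $E_n[g_iu]=0$. So (1) gives

$$p_{i,n}\bigl(Q_i(A\mid x)-\xi(A\mid x)\bigr)=E_n[f_iu]=E_n[(f_i-g_i)u].$$

Take absolute values and the supremum over $A$. For every $i$,

$$p_{i,n}\,d(Q_i,\xi\mid x)\le E_n|f_i-g_i|\le E_nh.\tag{2}$$

**Step 3: stop when the bound is first large.** Let $\tau$ be the first $n\ge N$ with $E_nh\ge\varepsilon p_{1,n}$, and let $\tau=\infty$ if there is none. Since $\{\tau=n\}\in\mathcal F_n$,

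$$\varepsilon w_1P(\tau=n)=E\bigl[\varepsilon p_{1,n}\mathbf 1_{\tau=n}\bigr]\le E\bigl[(E_nh)\mathbf 1_{\tau=n}\bigr]=E\bigl[h\,\mathbf 1_{\tau=n}\bigr].$$

Summing over $n$ gives

$$P(\tau<\infty)\le\frac{Eh}{\varepsilon w_1}.\tag{3}$$

If $\tau=\infty$ and $n\ge N$, then (2) shows that every model with $p_{i,n}\ge p_{1,n}$ satisfies $d(Q_i,\xi\mid x)<\varepsilon$. Both $P$ and $\mathrm{MDL}^x$ are such models. Hence

$$\limsup_{n\to\infty}\,d(P,\mathrm{MDL}^x\mid x)\le2\varepsilon$$

outside an event of $P$-probability at most $\delta/(\varepsilon w_1)$. Let $\delta\to0$, and then let $\varepsilon\to0$ along a sequence. ∎

**Remark.** The same three steps prove the Blackwell–Dubins theorem. Given any $P\ll\xi$, use the single function $f_1=dP/d\xi$ and set $w_1=1$. Thus the only additions needed for MDL are the sum over $i$ in Step 1 and the final triangle inequality.

## 4. Bayes' formula on arbitrary alphabets

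This section is the routine verification of (1). It is not needed for countable alphabets.

As in [5, §3], $Q_i(x)$ is the density of the first $n$ coordinates with respect to a common dominating measure. The predictive distribution $Q_i(\cdot\mid x)$ is a regular conditional distribution of the future. We regard it as a measure on $\Omega$ by prefixing $x$, so functions of $x$ act as constants under it.

The density $\xi(x)=\sum_iw_iQ_i(x)$ is positive and finite $\xi$-almost surely. Put $\pi_i=w_iQ_i(x)/\xi(x)$, with $\pi_i=w_i$ on the exceptional set. Then $\pi_i$ is the density of $w_iQ_i$ with respect to $\xi$ on $\mathcal F_n$. Therefore, for $A\in\mathcal F$ and $B\in\mathcal F_n$,

$$E\bigl[\pi_iQ_i(A\mid x)\mathbf 1_B\bigr]=w_iQ_i(A\cap B)=E[f_i\mathbf 1_A\mathbf 1_B].\tag{4}$$

Summing over $i$ shows that $\xi(\cdot\mid x):=\sum_i\pi_iQ_i(\cdot\mid x)$ is a predictive distribution for $\xi$. Equation (4) then says that, for each $A$,

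$$\pi_iQ_i(A\mid x)=E_n[f_i\mathbf 1_A]\qquad\xi\text{-almost surely}.\tag{5}$$

Taking $A=\Omega$ gives $\pi_i=p_{i,n}$ almost surely. Every $\xi$-null set is $P$-null, so it remains only to make the null set in (5) independent of $A$.

* **If $\mathcal F$ is countably generated,** both sides of (5) are finite measures in $A$. Outside one null set they agree on a countable generating algebra, and hence on $\mathcal F$. So (1) and Theorem 1 hold for every choice of versions. This covers $\mathbb R^k$ and all standard Borel alphabets.
* **For any other $\mathcal F$,** use the versions $Q_i(A\mid x):=E_n[f_i\mathbf 1_A]/p_{i,n}$ on the set $\{p_{i,n}>0\}$, which has $Q_i$-probability one. By (5) these are predictive distributions for the $Q_i$, and they satisfy (1) by definition.

In the second case some choice of versions is unavoidable, as it is in [1], because the statement is false for unrelated versions. For example, let every $\mathcal X_t$ be $[0,1]$, with the Borel $\sigma$-field for $t=1$ and the countable–cocountable $\sigma$-field for $t\ge2$. Let $\nu$ be the probability measure that vanishes on countable sets. Give equal weights to $P=dx_1\otimes\nu^\infty$ and $Q=2x_1\,dx_1\otimes\nu^\infty$.

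Any one event distinguishes only countably many values of the later coordinates. So for $n\ge1$, both $\nu^\infty$ and the point mass at $(x_1,x_1,\dots)$ are versions of the law of the future, under either model. Use the first for $P$ and the second for $Q$. When $x_1>1/2$, MDL selects $Q$ forever and the distance is always one.

## 5. A finite-time bound

A particular choice of the $g_i$ makes the proof quantitative. Keep the normalization $\sum_iw_i=1$, and let

$$R_N=E\sum_ip_{i,N}\,d(Q_i,\xi\mid\omega_{1:N}).$$

This is the prior-averaged risk of the Bayes predictor at the single time $N$. The sum inside the expectation is the quantity studied in [6]. The next theorem shows that $R_N$ controls exact and approximate MDL at all later times.

**Theorem 2.** *In the setting of Theorem 1, $R_N\to0$. Moreover, for all $N$, $c\ge0$ and $\varepsilon>0$,*

$$P\Bigl(\exists\,n\ge N,\ \exists\,j:\ L_j(\omega_{1:n})\le L_1(\omega_{1:n})+c\ \text{ and }\ d(P,Q_j\mid\omega_{1:n})\ge\varepsilon\Bigr)\le\frac{2^{c+1}R_N}{\varepsilon w_1}.$$

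*In particular, Theorem 1 holds for any rule that minimizes the code length to within $c$ bits.*

**Proof.** With the $g_i$ of Step 1, sum the first inequality of (2) over $i$ and take expectations. This gives $R_n\le Eh<\delta$ for all large $n$. Hence $R_n\to0$.

Now fix $N$ and take $g_i=p_{i,N}$ instead. Inequalities (2) and (3) still hold, since they used only that the $g_i$ are bounded and $\mathcal F_N$-measurable. Where $p_{i,N}>0$, formula (1) says that $Q_i(\cdot\mid\omega_{1:N})$ has density $f_i/p_{i,N}$ with respect to $\xi(\cdot\mid\omega_{1:N})$. Total variation is half the $L^1$ distance between densities, so

$$E_N|f_i-p_{i,N}|=2p_{i,N}\,d(Q_i,\xi\mid\omega_{1:N}).$$

Where $p_{i,N}=0$, both sides vanish. Thus $Eh=2R_N$.

Define $\tau$ with $2^{-c}\varepsilon$ in place of $\varepsilon$. By (3),

$$P(\tau<\infty)\le \frac{2^{c+1}R_N}{\varepsilon w_1}.$$

Suppose that $\tau=\infty$ and $n\ge N$, and that $j\ne1$ satisfies $L_j(x)\le L_1(x)+c$. Then $p_{j,n}\ge2^{-c}p_{1,n}$. The triangle inequality and the first inequality of (2) give

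$$2^{-c}p_{1,n}\,d(P,Q_j\mid x)\le p_{1,n}\,d(P,\xi\mid x)+p_{j,n}\,d(Q_j,\xi\mid x)\le E_nh<2^{-c}\varepsilon\,p_{1,n}.$$

So $d(P,Q_j\mid x)<\varepsilon$. The case $j=1$ is trivial. ∎

For $c=0$ the bound is attained up to a factor of two, however small $w_1$ is. Let $N\ge1$ and $0<w<1/2$. Take the point masses at $0^\infty$, $0^N1^\infty$ and $1^\infty$, with weights $w$, $w$ and $1-2w$, and let the first be $P$. Then $R_N=w$. For $\varepsilon=1$, the probability in Theorem 2 is $1$ and the bound is $2$.

## References

1. D. Blackwell and L. Dubins. Merging of opinions with increasing information. *Annals of Mathematical Statistics* 33 (1962), 882–886.
2. M. K. Cohen and M. Hutter. Pessimism about unknown unknowns inspires conservatism. *COLT*, 2020. arXiv:2006.08753.
3. J. L. Doob. *Stochastic Processes*. Wiley, 1953.
4. P. R. Halmos. *Measure Theory*. Van Nostrand, 1950.
5. M. Hutter. Discrete MDL predicts in total variation. *Advances in Neural Information Processing Systems* 22 (2009), 817–825. arXiv:0909.4588.
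6. J. Leike, T. Lattimore, L. Orseau and M. Hutter. Thompson sampling is asymptotically optimal in general environments. *UAI*, 2016. arXiv:1602.07905.
7. Q. Li, X. Mao, S.-H. Teng and G. Yang. Prediction under imperfect compression: a theory of approximate MDL. arXiv:2606.04834, 2026.
8. J. Poland and M. Hutter. Asymptotics of discrete MDL for online prediction. *IEEE Transactions on Information Theory* 51 (2005), 3780–3795. arXiv:cs/0506022.
9. J. Ville. *Étude critique de la notion de collectif*. Gauthier-Villars, 1939.
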